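\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lem}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{rem}[theorem]{\sc Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\title[Three weakly commuting copies]{On the Finiteness of the Group Generated by Three Weakly Commuting Copies of a Nilpotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a group. We write $\chi_3(H)$ for the largest group generated by three copies of $H$ in which the three copies of each element commute. We determine the finite nilpotent groups $H$ for which $\chi_3(H)$ is finite: they are the metacyclic ones with cyclic Sylow $2$-subgroup. In particular $\chi_3(C_3\times C_3\times C_3)$ is infinite, as suspected by Sidki, Rocco and de Oliveira. We also prove that $\chi_3(H)$ has Kazhdan's property (T) whenever $H$ is nilpotent of odd order.
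\end{abstract}

\maketitle

\section{Introduction}

The weak commutativity group $\chi(H)$ of a group $H$, due to Sidki \cite{Sidki}, is obtained from the free product of two copies of $H$ by making each element commute with its own copy. More generally, let $H_1,\dots,H_n$ be copies of $H$, and let $h_i\in H_i$ correspond to $h\in H$. Following Sidki, Rocco and de Oliveira \cite{SRO}, we set
\[
\chi_n(H)=\langle H_1,\dots,H_n \mid [h_i,h_j]=1,\ h\in H,\ 1\le i<j\le n\rangle ,
\]
so that $\chi_2(H)=\chi(H)$. Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. We write $C_m$ for the cyclic group of order $m$. A group is metacyclic if it has a cyclic normal subgroup with cyclic quotient; this includes the cyclic groups.

The basic theorem on this construction is that $\chi(H)$ is finite whenever $H$ is finite, and is a finite $p$-group whenever $H$ is one \cite{Sidki}. The operator $\chi$ also preserves the classes of finitely generated nilpotent groups \cite{GRS}, polycyclic-by-finite groups \cite{LO} and finitely presented groups \cite{BK}. It is closely tied to the non-abelian tensor square and to the Schur multiplier \cite{Rocco}.

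For three copies the finiteness theorem fails, and the problem is to decide for which groups it survives. By \cite[Theorem D]{SRO}, the group $\chi_3(C_2\times C_2)$ is infinite, since a subgroup of finite index maps onto $\mathbb{Z}^4$. By the same theorem, if $p$ is odd and $r\ge s\ge 1$, then $\chi_3(C_{p^r}\times C_{p^s})$ is finite of order dividing $p^{3r+8s}$. Abelian groups of odd order and larger rank, and non-abelian groups of odd order, are not covered by this result. The smallest abelian case is raised in \cite[Section 4]{SRO}, where $\chi_3(C_3\times C_3\times C_3)$ is suspected to be infinite.

Our main result confirms this and solves the problem for all finite nilpotent groups.

\begin{thmA}
Let $H$ be a finite nilpotent group.
\begin{itemize}
\item[(a)] Suppose that $H$ is metacyclic and that its Sylow $2$-subgroup is cyclic. Then $\chi_3(H)$ is a finite nilpotent group. Its order divides $|H|^3|N|^5$, where $N$ is any cyclic normal subgroup of $H$ with $H/N$ cyclic.
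\item[(b)] In all other cases $\chi_3(H)$ is infinite.
\end{itemize}
\end{thmA}

Part (b) comes from explicit $8\times 8$ matrices over a polynomial ring. These give the following criterion, in which $H$ need not be nilpotent.

\begin{thmB}
Let $H$ be a group which maps onto one of the following:
\begin{itemize}
\item[(a)] $C_p\times C_p\times C_p$, where $p$ is a prime;
\item[(b)] the non-abelian group of order $p^3$ and exponent $p$, where $p$ is an odd prime;
\item[(c)] a subgroup of $PGL_2(F)$ fixing no point of the projective line, where $F$ is an algebraically closed field.
\end{itemize}
Then $\chi_3(H)$ contains an element of infinite order.
\end{thmB}

Case (c) includes $C_2\times C_2$, the dihedral groups and all the groups $PSL_2(q)$. We do not obtain a classification for arbitrary finite groups.

A subgroup of finite index in a group with Kazhdan's property (T) has finite abelianization (see \cite{BHV}). Thus the next result shows that, for nilpotent groups of odd order, Theorem A~(b) cannot be detected in the way it was for $C_2\times C_2$.

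\begin{thmC}
Let $n\ge 2$ and let $H$ be a finite nilpotent group whose order has no prime divisor smaller than $n$. Then $\chi_n(H)$ has property {\rm (T)}. In particular, $\chi_3(H)$ has property {\rm (T)} if $H$ is nilpotent of odd order.
\end{thmC}

Section 2 deals with metacyclic groups and contains the proof of Theorem A~(a). In Section 3 we construct the representations and deduce Theorems B and A~(b). Theorem C is proved in Section 4. In the last section we show that the bound in Theorem A is attained for abelian groups (Corollary \ref{cor:order}), and we obtain free subgroups and large finite $p$-quotients of $\chi_3(H)$ (Corollary \ref{cor:free}).

\section{Metacyclic groups: the finite case}

Any epimorphism $H\to H/K$ induces an epimorphism $\chi_n(H)\to\chi_n(H/K)$, whose kernel is the normal closure of $K_1,\dots,K_n$. We denote by $\rho\colon\chi_n(H)\to H$ the homomorphism with $\rho(h_i)=h$ for all $h$ and $i$.

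\subsection{Commutator relations}

We first collect some elementary facts. Item (a) goes back to \cite{Sidki}.

\begin{lem}\label{lem:basic}
Let $H$ be a group.
\begin{itemize}
\item[(a)] $[g_i,h_j]=[g_j,h_i]$ in $\chi_n(H)$, for all $g,h\in H$ and all $i,j$;
\item[(b)] if $H$ is cyclic, then $\chi_n(H)\simeq H^n$;
\item[(c)] if $H=A\times B$, with $A$ and $B$ finite of coprime orders, then $\chi_n(H)\simeq\chi_n(A)\times\chi_n(B)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The copies of $gh^{-1}$ commute, so
\[
g_ih_i^{-1}g_jh_j^{-1}=g_jh_j^{-1}g_ih_i^{-1}.
\]
Multiply on the left by $g_i^{-1}g_j^{-1}=g_j^{-1}g_i^{-1}$ and on the right by $h_ih_j=h_jh_i$.

\noindent (b) The copies of a generator commute.

\noindent (c) If $a\in A$ and $b\in B$, then $a$ and $b$ are powers of $ab$, and hence $[a_i,b_j]=1$ for all $i,j$. So the natural images of $\chi_n(A)$ and $\chi_n(B)$ in $\chi_n(H)$ commute. This yields an inverse of the natural map $\chi_n(H)\to\chi_n(A)\times\chi_n(B)$.
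\end{proof}

The next lemma is a form of the observation of Biss and Dasgupta \cite{BD} that one of the usual relations for $4\times4$ unitriangular matrices is redundant when $2$ is invertible. We include a short proof.

\begin{lem}\label{lem:array}
Let $x,r,s$ be elements of a group, where $x$ has finite odd order and $[r,s]=1$. Suppose that $[x,r]$ commutes with $x$ and $r$, and that $[x,s]$ commutes with $x$ and $s$. Then $[x,r]$ commutes with $[x,s]$.
\end{lem}

\begin{proof}
Put $x_{k,l}=x^{r^ks^l}$. We have $x_{k,0}=x[x,r]^k$. Conjugating by $s^l$, we see that for fixed $l$ the elements $x_{k,l}$ commute and satisfy $x_{k-1,l}\,x_{k+1,l}=x_{k,l}^2$. The same holds with the roles of the two indices exchanged. Let
\[
P=x_{1,1},\qquad Q=x_{1,-1},\qquad R=x_{-1,-1},\qquad S=x_{-1,1}.
\]
Then
\[
(PQ)(RS)=x_{1,0}^2\,x_{-1,0}^2=x^4,\qquad (SP)(QR)=x_{0,1}^2\,x_{0,-1}^2=x^4 .
\]
Hence $Sx^4=SPQRS=x^4S$. As $x$ has odd order, $S$ commutes with $x$. Conjugating by $r$, we find that $x_{0,1}=x[x,s]$ commutes with $x_{1,0}=x[x,r]$. Since $x$ commutes with both commutators, the lemma follows.
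\end{proof}

\subsection{A central subgroup of order $p$}

In the next lemma $p$ is an odd prime and $H=\langle a,b\rangle$ is a finite non-cyclic $p$-group in which $\langle a\rangle$ is normal. Thus $[a,b]\in\langle a^p\rangle$, and there is a homomorphism $\lambda\colon H\to\F_p$ with $\lambda(a)=0$ and $\lambda(b)=1$. Fix $z\in\langle a\rangle$ of order $p$; it is central in $H$. For $i\ne j$ we put
\[
w_{ij}=[z_i,b_j]\in\chi_3(H).
\]
By Lemma \ref{lem:basic}~(a), $w_{ij}=w_{ji}$.

\begin{lem}\label{lem:central}
Let $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item[(a)] The element $w_{ij}$ centralizes $H_i$ and $H_j$. Moreover $w_{ij}^p=1$, and $[z_i,g_j]=w_{ij}^{\lambda(g)}$ for all $g\in H$.
\item[(b)] The elements $w_{12},w_{13},w_{23}$ commute with each other.
\item[(c)] For every $g\in H$ we have $[w_{12},g_3]=[w_{13},g_2]=[w_{23},g_1]$.
\item[(d)] Denote the element in {\rm (c)} by $u(g)$. Then $U=\langle u(g)\mid g\in H\rangle$ is central in $\chi_3(H)$, and its order divides $p^2$.
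\end{itemize}
\end{lem}

\begin{proof}
(a) Let $g\in H$. Both $z_i$ and $g_j$ commute with $g_i$, so $[z_i,g_j]$ commutes with $g_i$. Being equal to $[z_j,g_i]$, it also commutes with $g_j$. Now $z_i$ is a power of $a_i$ and hence commutes with $a_j$, which gives $[z_i,(ab)_j]=[z_i,b_j]=w_{ij}$. Therefore $w_{ij}$ commutes with $b_i$, $b_j$, $(ab)_i$ and $(ab)_j$, and these elements generate $\langle H_i,H_j\rangle$.

It follows that $g\mapsto[z_i,g_j]$ is a homomorphism from $H$ to $\langle w_{ij}\rangle$, sending $a$ to $1$ and $b$ to $w_{ij}$. Finally, $w_{ij}^p=[z_i^p,b_j]=1$.

\noindent (b) Apply Lemma \ref{lem:array} with $x=z_i$, $r=b_j$ and $s=b_k$.

\noindent (c) Write $u_k(g)=[w_{ij},g_k]$. For all $g,h\in H$,
\begin{equation}\label{eq:cocycle}
u_k(gh)=u_k(h)\,u_k(g)^{h_k}.
\end{equation}
Suppose first that $\lambda(g)\ne0$. By (a), some power $y$ of $z_i$ satisfies $y^{g_j}=yw_{ij}$ and $y^{g_k}=yw_{ik}$. Then
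\[
y\,w_{ik}w_{ij}\,u_k(g)=y^{g_jg_k}=y^{g_kg_j}=y\,w_{ij}w_{ik}\,u_j(g),
\]
and (b) gives $u_k(g)=u_j(g)$. So we may write $u(g)$ for $u_k(g)$ when $\lambda(g)\neq 0$.

Next let $g,h$ lie outside $\ker\lambda$. As $p$ is odd, $\lambda(gh^{\varepsilon})\ne0$ for some $\varepsilon=\pm1$. By \eqref{eq:cocycle}, the element
\[
u(g)^{h_k^{\varepsilon}}=u(h^{\varepsilon})^{-1}u(gh^{\varepsilon})
\]
does not depend on $k$. Thus $u(g)$ commutes with $h_j^{\varepsilon}h_k^{-\varepsilon}=(h_jh_k^{-1})^{\varepsilon}$, and consequently $u(g)^{h_j}=u(g)^{h_k}$. Using \eqref{eq:cocycle} again, we see that $u_k(gh)$ does not depend on $k$. Every $x\in\ker\lambda$ is a product of this kind, namely $x=(xb)b^{-1}$. This proves (c).

\noindent (d) By (c) and \eqref{eq:cocycle}, we have $u(g)^{h_k}=u(h)^{-1}u(gh)$ for all $g,h\in H$ and all $k$. Hence $U$ is normal in $\chi_3(H)$, and each $x\in\chi_3(H)$ acts on $U$ in the same way as $\rho(x)_3$. In particular $\ker\rho$ centralizes $U$. Since $\rho(w_{ij})=[z,b]=1$, the subgroup $\ker\rho$ contains $w_{12}$ and $U$. So $\langle w_{12}\rangle U$ is abelian. It is generated by the $H_3$-conjugates of $w=w_{12}$, and hence has exponent dividing $p$.

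Regard $\langle w\rangle U$ as a right $\F_pH$-module through $H_3$, written additively. Let $I$ be the augmentation ideal of $\F_pH$. Then $u(g)=w(g-1)$ and $U=wI$. As $u(g)=[w_{23},g_1]$ commutes with $g_3$, we have
\[
w(g-1)^2=0\qquad\text{for all } g\in H.
\]
Put $\alpha=a-1$ and $\beta=b-1$. Taking $g=a,b,ab$, we obtain $w\alpha^2=w\beta^2=0$ and $w(\alpha\beta+\beta\alpha)\in wI^3$. Also
\[
\alpha\beta-\beta\alpha=ba([a,b]-1)\in I^p\subseteq I^3,
\]
because $[a,b]\in\langle a^p\rangle$. As $p$ is odd, both $w\alpha\beta$ and $w\beta\alpha$ lie in $wI^3$. Thus $wI^2=wI^3$, and the nilpotency of $I$ gives $wI^2=0$. So $U$ is spanned by $w\alpha$ and $w\beta$, and it is centralized by $H_3$, hence by $\chi_3(H)$.
\end{proof}

We can now prove the first half of Theorem A.

\begin{proof}[Proof of Theorem A~(a)]
By Lemma \ref{lem:basic}~(c), it is enough to prove the bound on the order when $H$ is a $p$-group. We use induction on $|H|$. The cyclic case is Lemma \ref{lem:basic}~(b).

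If $H$ is not cyclic, then $p$ is odd and $H=\langle a,b\rangle$ with $N=\langle a\rangle$. In the notation of Lemma \ref{lem:central}, put
\[
W=\langle w_{12},w_{13},w_{23}\rangle U,\qquad M=\langle z_1,z_2,z_3\rangle W.
\]
By that lemma, the elements $w_{ij}$ are central modulo $U$ and the elements $z_i$ are central modulo $W$. Therefore $M$ is normal in $\chi_3(H)$, and its order divides $p^{2}p^{3}p^{3}=p^8$. It contains the kernel of $\chi_3(H)\to\chi_3(H/\langle z\rangle)$. By induction, $\chi_3(H)$ is finite of order dividing
\[
p^8\,(|H|/p)^3(|N|/p)^5=|H|^3|N|^5. \qedhere
\]
\end{proof}

\section{Representations of degree eight: the infinite case}

Let $F$ be a field and $t$ an indeterminate. The trace of an element of finite order in $GL_8(F[t])$ is algebraic over $F$, so it is a constant polynomial. In each case of Theorem B we will exhibit a matrix whose trace is not constant.

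\subsection{Orthogonal representations}

The matrices in this subsection are products of root elements of the split orthogonal group of type $D_4$. Only the following elementary facts about them are needed.

Let $R$ be a commutative ring. Give $R^8$ a basis $e_1,\dots,e_4,f_1,\dots,f_4$ and the symmetric bilinear form with $(e_i,f_j)=\delta_{ij}$ and $(e_i,e_j)=(f_i,f_j)=0$. Linear maps act on the left. For $x,y\in R^8$ define the linear map
\[
x\wedge y\colon\ m\longmapsto (y,m)x-(x,m)y .
\]
It is bilinear and alternating in $x,y$. The following are immediate from the definition.
\begin{itemize}
\item[(i)] Let $S$ be a submodule on which the form vanishes, and let $X,X'$ be linear combinations of maps $x\wedge y$ with $x,y\in S$. Then $XX'=0$. Hence $(1+X)(1+X')=1+X+X'$, and $1+X$ is an isometry.
\item[(ii)] If $T$ is an isometry, then $T(x\wedge y)T^{-1}=Tx\wedge Ty$. In particular, $T$ commutes with $x\wedge y$ if $Tx=x$ and $Ty\in y+Rx$.
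\item[(iii)] For every linear map $T$ we have $\tr(T(x\wedge y))=(y,Tx)-(x,Ty)$.
\end{itemize}

\begin{proof}[Proof of Theorem B~(a)]
Let $R=\F_p[t]$. We may assume that $H$ is the additive group $\F_pe_1+\F_pe_2+\F_pe_3$. For $v=\alpha e_1+\beta e_2+\gamma e_3$ in $H$, put
\begin{align*}
\varphi_1(v)&=1+v\wedge e_4,\qquad \varphi_2(v)=1+v\wedge f_4,\\
\varphi_3(v)&=1+t(\alpha\, f_2\wedge f_3+\beta\, f_3\wedge f_1+\gamma\, f_1\wedge f_2).
\end{align*}
By (i), these are homomorphisms from $H$ to the group of isometries. The map $\varphi_1(v)$ fixes $v$ and sends $f_4$ to $f_4+v$. The map $\varphi_3(v)$ fixes $e_4$ and $f_4$, and it fixes $v$ because
\[
\alpha(\gamma f_2-\beta f_3)+\beta(\alpha f_3-\gamma f_1)+\gamma(\beta f_1-\alpha f_2)=0.
\]
By (ii), the three maps $\varphi_i(v)$ commute. So $v_i\mapsto\varphi_i(v)$ defines a homomorphism $\chi_3(H)\to GL_8(\F_p[t])$.

The map $T=\varphi_1(e_1)\varphi_2(e_2)$ does not involve $t$, and
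\[
Tf_1=f_1-e_4,\qquad Tf_2=f_2-f_4-e_1 .
\]
By (iii), the trace of $T\varphi_3(e_3)=T(1+t\,f_1\wedge f_2)$ is $\tr T+t$. Hence this element has infinite order.
\end{proof}

For part (b) we pass from three copies of a non-abelian group to four copies of its abelianization. It is convenient to number these four copies $0,1,2,3$.

\begin{lem}\label{lem:four}
Let $R$ be a commutative ring and $t\in R$. For $v=\alpha e_1+\beta e_2$ in $Re_1+Re_2$, put $v^*=\alpha f_2-\beta f_1$ and
\begin{align*}
\psi_0(v)&=1+v\wedge e_3, & \psi_1(v)&=1+v\wedge f_3,\\
\psi_2(v)&=1+v^*\wedge e_4, & \psi_3(v)&=1+t\,v^*\wedge f_4.
\end{align*}
\begin{itemize}
\item[(a)] Each $\psi_i$ is a homomorphism, and for each $v$ the four maps $\psi_i(v)$ commute.
\item[(b)] If $\omega_{ij}=[\psi_i(e_1),\psi_j(e_2)]$, then
\[
\omega_{01}=1-e_1\wedge e_2,\qquad \omega_{02}=1+e_3\wedge e_4,\qquad \omega_{12}=1+f_3\wedge e_4,
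\]
and $[\omega_{12},\psi_0(v)]=1-v\wedge e_4$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first assertion follows from (i). As $(v,v^*)=0$, both $\psi_0(v)$ and $\psi_1(v)$ fix $v$, $v^*$, $e_4$ and $f_4$. Moreover $\psi_0(v)f_3=f_3+v$, while $\psi_2(v)$ fixes $v^*$ and sends $f_4$ to $f_4+v^*$. Now apply (ii).

\noindent (b) By (i) and (ii), each of the four commutators can be computed as
\[
[1+x\wedge y,\,T]=(1-x\wedge y)(1+T^{-1}x\wedge T^{-1}y).
\]
The map $\psi_1(e_2)^{-1}$ fixes $e_1$ and sends $e_3$ to $e_3-e_2$. The map $\psi_2(e_2)^{-1}$ fixes $e_3$ and $f_3$, and sends $e_1$ to $e_1-e_4$. The map $\psi_0(v)^{-1}$ fixes $e_4$ and sends $f_3$ to $f_3-v$. The formulae now follow from (i).
\end{proof}

Let $p$ be odd and $V=\F_pe_1+\F_pe_2$, and let $\det$ be the alternating form on $V$ with $\det(e_1,e_2)=1$. The non-abelian group of order $p^3$ and exponent $p$ is $E=V\times\F_p$ with multiplication
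\[
(v,m)(v',m')=(v+v',\,m+m'+\det(v,v')).
\]
In $\chi_4(V)=\langle V_0,V_1,V_2,V_3\rangle$ we put $w_{ij}=[(e_1)_i,(e_2)_j]$.

\begin{prop}\label{prop:heis}
There is a homomorphism $\chi_3(E)\to\chi_4(V)$ given by
\[
(v,m)_i\longmapsto v_0\,v_i\,w_{0i}^{\,m},\qquad i=1,2,3.
\]
\end{prop}

\begin{proof}
Any three of the four copies of $V$ generate a quotient of $\chi_3(V)$. So we may apply Lemma \ref{lem:central} to them, with $a=z=e_1$ and $b=e_2$.

By Lemma \ref{lem:central}~(a), $w_{0i}=w_{i0}$ is central in $\langle V_0,V_i\rangle$ and has order dividing $p$. Modulo $\langle w_{0i}\rangle$ this group is abelian, and bilinearity gives $[v_i,v'_0]=w_{0i}^{\det(v,v')}$. Hence
\[
v_0v_i\,v'_0v'_i=(v+v')_0\,(v+v')_i\,w_{0i}^{\det(v,v')},
\]
so the given map is a homomorphism on each copy of $E$.

It remains to show that $v_0v_iw_{0i}^m$ commutes with $v_0v_jw_{0j}^m$ for distinct $i,j\in\{1,2,3\}$. By Lemma \ref{lem:central}, the elements $v_0,v_i,v_j,w_{0i},w_{0j}$ commute in pairs, with the two possible exceptions
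\[
[w_{0i},v_j]=[w_{0j},v_i]=u,
\]
where $u$ is central in $\langle V_0,V_i,V_j\rangle$. Therefore
\[
[v_0v_iw_{0i}^m,\ v_0v_jw_{0j}^m]=[v_i,w_{0j}]^m\,[w_{0i},v_j]^m=u^{-m}u^m=1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B~(b)]
We may assume that $H=E$. Proposition \ref{prop:heis} and Lemma \ref{lem:four}, with $R=\F_p[t]$, give a homomorphism $\chi_3(E)\to GL_8(\F_p[t])$. It sends $(0,1)_1\,(e_1,0)_2\,(e_2,0)_3$ to $T\psi_3(e_2)=T(1+t\,f_4\wedge f_1)$, where
\begin{align*}
T&=\omega_{01}\,\psi_0(e_1)\,\psi_2(e_1)\,\psi_0(e_2)\\
&=(1-e_1\wedge e_2)(1+e_1\wedge e_3)(1+f_2\wedge e_4)(1+e_2\wedge e_3).
\end{align*}
The map $T$ does not involve $t$, and
\[
Tf_4=f_4+f_2-e_1,\qquad Tf_1=f_1+e_2-e_3 .
\]
By (iii), the trace of $T\psi_3(e_2)$ is $\tr T-t$. Hence this element has infinite order.
\end{proof}

\subsection{Subgroups of $PGL_2$}

Let $F$ be an algebraically closed field. For $g\in SL_2(F)$ define linear maps on the matrix algebra $M_2(F)$ by
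\[
L_g(x)=gx,\qquad R_g(x)=xg^{-1}.
\]
Both $L$ and $R$ are representations of $SL_2(F)$, they commute with each other, and $\tr(L_gR_h)=\tr g\,\tr h$. Consider the idempotent matrices
\[
P=\begin{pmatrix} t&t\\ 1-t&1-t\end{pmatrix},\qquad Q=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
We define three representations of $SL_2(F)$ on $M_2(F)\otimes_F F[t]^2$ by
\begin{align*}
\theta_1(g)&=L_g\otimes 1,\\
\theta_2(g)&=L_g\otimes(1-Q)+R_g\otimes Q,\\
\theta_3(g)&=1\otimes(1-P)+L_gR_g\otimes P.
\end{align*}

\begin{lem}\label{lem:sl2}
Let $g,h\in SL_2(F)$.
\begin{itemize}
\item[(a)] The maps $\theta_1(g),\theta_2(g),\theta_3(g)$ commute.
\item[(b)] The coefficient of $t$ in the trace of $\theta_3(g)\theta_1(h)\theta_2(h)$ is $2-\tr[g,h]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) It is clear that $\theta_1(g)$ commutes with the other two. By the Cayley--Hamilton theorem, $L_g+L_g^{-1}$ and $R_g+R_g^{-1}$ are both equal to the scalar $\tr g$. Hence
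\[
(L_gR_g-1)(R_g-L_g)=L_gR_g\,(R_g+R_g^{-1}-L_g-L_g^{-1})=0 .
\]
So the maps $\theta_2(g)-\theta_1(g)=(R_g-L_g)\otimes Q$ and $\theta_3(g)-1=(L_gR_g-1)\otimes P$ have product zero in either order. It follows that $\theta_2(g)$ commutes with $\theta_3(g)$.

\noindent (b) We have $\theta_1(h)\theta_2(h)=L_{h^2}\otimes(1-Q)+L_hR_h\otimes Q$. Also $\tr(P(1-Q))=t$ and $\tr(PQ)=1-t$. Put $x=\tr g$, $y=\tr h$ and $z=\tr gh$, so that $\tr h^2=y^2-2$ and $\tr gh^2=yz-x$. The required coefficient is
\begin{align*}
&\tr\bigl((L_gR_g-1)L_{h^2}\bigr)-\tr\bigl((L_gR_g-1)L_hR_h\bigr)\\
&\qquad=x(yz-x)-2(y^2-2)-z^2+y^2\\
&\qquad=4+xyz-x^2-y^2-z^2.
\end{align*}
This equals $2-\tr[g,h]$ by Fricke's trace identity.
\end{proof}

\begin{proof}[Proof of Theorem B~(c)]
We may assume that $H=\Gamma/\{\pm1\}$, where $\Gamma$ is an irreducible subgroup of $SL_2(F)$ containing $-1$. Since $\theta_i(-1)=\pm1$, Lemma \ref{lem:sl2}~(a) gives a homomorphism $\chi_3(H)\to GL_8(F[t])/\{\pm1\}$. By Lemma \ref{lem:sl2}~(b), it suffices to find $g,h\in\Gamma$ with $\tr[g,h]\ne2$.

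Recall that $\tr[g,h]=2$ forces $g$ and $h=(h_{kl})$ to have a common eigenvector. Indeed, we may take $g$ in Jordan form. Then $\tr[g,h]-2$ equals $-(\mu-\mu^{-1})^2h_{12}h_{21}$ if $g$ is diagonal with entries $\mu,\mu^{-1}$, and equals $h_{21}^2$ if $g$ is a single Jordan block.

Suppose that all commutators in $\Gamma$ have trace $2$. As $\Gamma$ is not abelian, some commutator $c$ is a non-trivial unipotent matrix. It has a unique invariant line, and every element of $\Gamma$ shares an eigenvector with $c$. So $\Gamma$ preserves that line, a contradiction.
\end{proof}

It remains to deduce the second half of Theorem A.

\begin{proof}[Proof of Theorem A~(b)]
The group $H$ is the direct product of its Sylow subgroups, and it is metacyclic if all of them are. If the Sylow $2$-subgroup is not cyclic, then $H$ maps onto $C_2\times C_2$. This is the image of the quaternion group in $PGL_2(\mathbb{C})$, so Theorem B~(c) applies.

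Otherwise, for some odd prime $p$, the Sylow $p$-subgroup $S$ is not metacyclic. By \cite[Satz III.11.4]{Huppert}, a finite $p$-group $S$ with $p$ odd is metacyclic if and only if $|S:S^p|\le p^2$. Hence $S$ has a quotient of order $p^3$ and exponent $p$, and Theorem B~(a) or (b) applies.
\end{proof}

\section{Property (T) for $\chi_n(H)$}

Two subgroups $A$ and $B$ of a group are called $\varepsilon$-orthogonal if, in every unitary representation of $\langle A,B\rangle$ without non-zero invariant vectors, $|\langle x,y\rangle|\le\varepsilon\|x\|\|y\|$ whenever $x$ is fixed by $A$ and $y$ is fixed by $B$. We use the following criterion, which develops a method of Dymara and Januszkiewicz \cite{DJ}.

\begin{theorem}[Ershov and Jaikin-Zapirain, Theorem 1.2 of \cite{EJ}]\label{thm:EJ}
Let $G$ be generated by $n\ge2$ finite subgroups which are pairwise $\varepsilon$-orthogonal for some $\varepsilon<1/(n-1)$. Then $G$ has property {\rm (T)}.
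\end{theorem}

The first lemma is an easy case of the known bounds on the average dimension of fixed point spaces (cf.\ \cite{IKMM}).

\begin{lem}\label{lem:average}
Let $H\ne1$ be a finite nilpotent group, and let $p$ be the least prime divisor of $|H|$. Let $V$ be a finite-dimensional unitary representation of $H$, and let $P_h$ be the orthogonal projection onto the fixed space of $h$. If $v\in V$ is orthogonal to $V^H$, then
\[
\frac1{|H|}\sum_{h\in H}\|P_hv\|^2\le\frac{\|v\|^2}{p}.
\]
\end{lem}

\begin{proof}
We may assume that $V$ is irreducible and non-trivial. The average of the $P_h$ commutes with $H$, so it is a scalar $\sigma$, and the left-hand side is $\sigma\|v\|^2$. Taking traces, we see that $\sigma\dim V$ is the average dimension of the fixed spaces.

The image of $H$ in $GL(V)$ has non-trivial centre. So some $z\in H$ acts as a scalar of prime order $\ell\ge p$. For each $h$, the fixed spaces of $h,hz,\dots,hz^{\ell-1}$ are eigenspaces of $h$ for distinct scalars, so their dimensions add up to at most $\dim V$. Averaging over $h$ gives $\ell\sigma\le1$.
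\end{proof}

\begin{prop}\label{prop:angle}
Let $H$ and $p$ be as in Lemma \ref{lem:average}. Then the subgroups $H_1$ and $H_2$ of $\chi(H)$ are $\varepsilon$-orthogonal for some $\varepsilon<1/(p-1)$.
\end{prop}

\begin{proof}
The group $\chi(H)$ is finite \cite{Sidki}. So it has finitely many irreducible representations, and every unitary representation is an orthogonal sum of copies of these. It is therefore enough to fix a non-trivial irreducible representation $V$, with $V^{H_1}$ and $V^{H_2}$ non-zero, and to prove that
\[
c=\max\{|\langle x,y\rangle| : x\in V^{H_1},\ y\in V^{H_2},\ \|x\|=\|y\|=1\}
\]
is less than $1/(p-1)$. Since $V^{H_1}\cap V^{H_2}=0$, we have $c<1$.

Choose unit vectors $x\in V^{H_1}$ and $y\in V^{H_2}$ with $\langle x,y\rangle=c$. By maximality, $y'=y-cx$ is orthogonal to $V^{H_1}$ and $x'=x-cy$ is orthogonal to $V^{H_2}$. Both have squared norm $1-c^2$.

Let $P_h$ and $Q_h$ be the orthogonal projections onto the fixed spaces of $h_1$ and $h_2$. They commute, because they are polynomials in $h_1$ and $h_2$ respectively. As $P_hx=x$ and $Q_hy=y$, we obtain
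\[
\langle P_hy,Q_hx\rangle=\langle Q_hy,P_hx\rangle=\langle y,x\rangle=c.
\]
Consequently
\[
2c\le\|P_hy\|^2+\|Q_hx\|^2=2c^2+\|P_hy'\|^2+\|Q_hx'\|^2 .
\]
For $h=1$ the right-hand side is $2$, so the inequality is strict. Averaging over $h\in H$ and using Lemma \ref{lem:average}, we get
\[
c<c^2+\frac{1-c^2}{p}.
\]
Dividing $c-c^2<(1-c^2)/p$ by $1-c$ gives $pc<1+c$, as required.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $H\ne1$. Let $p\ge n$ be the least prime divisor of $|H|$. For $i\ne j$, the subgroup $\langle H_i,H_j\rangle$ of $\chi_n(H)$ is a quotient of $\chi(H)$. By Proposition \ref{prop:angle}, the subgroups $H_1,\dots,H_n$ are pairwise $\varepsilon$-orthogonal for some $\varepsilon<1/(p-1)\le1/(n-1)$. Now apply Theorem \ref{thm:EJ}.
\end{proof}

\section{Applications}

\subsection{The order of $\chi_3(H)$ for abelian groups}

The matrices of Lemma \ref{lem:four} show that the bound in Theorem A~(a), and hence the one in \cite[Theorem D]{SRO}, is attained.

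\begin{cor}\label{cor:order}
Let $p$ be an odd prime and $r\ge s\ge1$. Then the group $\chi_3(C_{p^r}\times C_{p^s})$ has order exactly $p^{3r+8s}$.
\end{cor}

\begin{proof}
Put $H=C_{p^r}\times C_{p^s}$ and $G=\chi_3(H)$. By Theorem A~(a), $|G|$ divides $p^{3r+8s}$. Since $G/G'\simeq H^3$, it is enough to show that $|G'|\ge p^{5s}$.

Let $R=\mathbb{Z}/p^s\mathbb{Z}$. The group $H$ maps onto $Re_1+Re_2$, so $\psi_0,\psi_1,\psi_2$ define a representation of $G$. By Lemma \ref{lem:four}~(b), the image of $G'$ contains
\[
\omega_{01}^{\,k}\,\omega_{02}^{\,l}\,\omega_{12}^{\,m}\,(1-v\wedge e_4)
\]
for all $k,l,m\in R$ and $v\in Re_1+Re_2$. This map sends $f_4$ to
\[
f_4-v+le_3+mf_3-lm\,e_4,
\]
so it determines $v$, $l$ and $m$. It then determines $k$, because $\omega_{01}$ has order $p^s$. We have thus found $p^{5s}$ distinct elements.
\end{proof}

\subsection{Free subgroups and finite $p$-quotients}

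Combining Theorems B and C, we see that $\chi_3(H)$ is far from soluble when it is infinite and $H$ is a $p$-group of odd order.

\begin{cor}\label{cor:free}
Let $p$ be an odd prime and let $H$ be a finite $p$-group which is not metacyclic. Then
\begin{itemize}
\item[(a)] $\chi_3(H)$ contains a non-abelian free subgroup;
\item[(b)] $\chi_3(H)$ has finite $p$-quotients of arbitrarily large derived length.
\end{itemize}
\end{cor}

\begin{proof}
(a) As in the proof of Theorem A~(b), $H$ has a quotient of order $p^3$ and exponent $p$. So Section 3 provides an infinite quotient $\Gamma\le GL_8(\F_p[t])$ of $\chi_3(H)$. By Theorem C, $\Gamma$ has property (T). An amenable discrete group with property (T) is finite \cite{BHV}, so $\Gamma$ is not virtually soluble. By Tits' theorem \cite{Tits}, a finitely generated linear group which is not virtually soluble contains a non-abelian free subgroup. Such a subgroup of $\Gamma$ lifts to $\chi_3(H)$.

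\noindent (b) Modulo $t$, the maps $\varphi_3$ and $\psi_3$ are trivial. Hence the reduction of $\Gamma$ modulo $t$ is contained in an image of $\chi(C_p\times C_p\times C_p)$ or of $\chi_3(C_p\times C_p)$. These are finite $p$-groups, by \cite{Sidki} and Theorem A~(a) respectively. It follows that the reduction of $\Gamma$ modulo $t^m$ is a finite $p$-group for every $m\ge1$. The kernels of these reductions intersect trivially and $\Gamma$ is not soluble, so their derived lengths are unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, Cambridge, 2008.

\bibitem{BD} D.\,K. Biss and S. Dasgupta, \emph{A presentation for the unipotent group over rings with identity}, J. Algebra \textbf{237} (2001), 691--707.

\bibitem{BK} M.\,R. Bridson and D.\,H. Kochloukova, \emph{Weak commutativity and finiteness properties of groups}, Bull. Lond. Math. Soc. \textbf{51} (2019), 168--180.

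\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002), 579--627.

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010), 303--347.

\bibitem{GRS} N. Gupta, N. Rocco and S. Sidki, \emph{Diagonal embeddings of nilpotent groups}, Illinois J. Math. \textbf{30} (1986), 274--283.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{IKMM} I.\,M. Isaacs, T.\,M. Keller, U. Meierfrankenfeld and A. Moret\'o, \emph{Fixed point spaces, primitive character degrees and conjugacy class sizes}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3123--3130.

\bibitem{LO} B.\,C.\,R. Lima and R.\,N. Oliveira, \emph{Weak commutativity between two isomorphic polycyclic groups}, J. Group Theory \textbf{19} (2016), 239--248.

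\bibitem{Rocco} N.\,R. Rocco, \emph{On a construction related to the non-abelian tensor square of a group}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 63--79.

\bibitem{Sidki} S.\,N. Sidki, \emph{On weak permutability between groups}, J. Algebra \textbf{63} (1980), 186--225.

\bibitem{SRO} S.\,N. Sidki, N.\,R. Rocco and R.\,N. de Oliveira, \emph{On weak commutativity between $n$ isomorphic groups, $n\ge2$}, with an appendix by D. Savchuk, arXiv:2610.07330 (2026).

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}

\end{document}
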